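\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Asymptotic uniqueness of infinite-time singularities]{Asymptotic uniqueness of infinite-time singularities of the K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a projective manifold with semi-ample canonical line bundle, we prove that two solutions of the K\"ahler-Ricci flow whose initial classes agree modulo classes from the canonical model become exponentially close on the whole manifold, singular fibers included. In particular, they have the same curvature blow-up rate and the same singularity models. We also prove that the curvature of every solution grows at most exponentially.
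\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the extent to which an infinite-time singularity of the K\"ahler-Ricci flow remembers the initial metric. Let $X$ be an $n$-dimensional projective manifold with semi-ample canonical line bundle $K_X$, and let
$$f:X\to Y\subset\mathbb{CP}^M$$
be the fibration with connected fibers onto its canonical model, a normal variety of dimension $m=kod(X)$. For every K\"ahler metric $\omega_0$, the K\"ahler-Ricci flow
\begin{equation}\label{krf}
\partial_t\omega=-Ric(\omega)-\omega,\qquad\omega(0)=\omega_0,
\end{equation}
exists for all $t\ge0$. In Hamilton's terminology \cite{Ha}, it is of type III if its curvature stays bounded, and of type IIb otherwise. The type was determined in most cases by Tosatti-Zhang \cite{TZ}; see Y. Zhang \cite{Z2} for a recent characterization of type III. Several features of the flow are known not to depend on where it starts.

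\begin{thm}\label{known}
The following are independent of the initial metric:
\begin{itemize}
\item[(1)] the singularity type (Y. Zhang \cite{Z1}; Wondo-Zhang \cite{WZ} for nef $K_X$);
\item[(2)] the set of fibers of $f$ on which the curvature blows up (Fong-Zhang \cite{FZ});
\item[(3)] the Gromov-Hausdorff limit (Lee-Tosatti-Zhang \cite{LTZ}).
\end{itemize}
\end{thm}

These results say whether and where the curvature blows up. They do not say how fast it blows up, or what one sees after rescaling. Near a smooth fiber $X_y$ over a general point, both questions are understood \cite{TWY,TZ,FZ,HLT}. Unless $X_y$ is a finite quotient of a torus, the curvature grows like $e^t$. The model is $X_y\times\mathbb C^m$, where $X_y$ carries the Ricci-flat metric in the class $[\omega_0]|_{X_y}$. So the singularity does remember the K\"ahler class along the fibers. Near the singular fibers no such description is available, and the flow may degenerate at several scales at once. This leaves the following question.\\

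\begin{itemize}
\item[($\bigstar$)]\emph{Does the singularity remember anything about $\omega_0$ other than its class relative to $Y$?}\\
\end{itemize}

We show that it does not. Let $H^{1,1}(Y)$ be the space of classes of real $(1,1)$-forms on $Y$ that have smooth local potentials. Our main result is the following.

\begin{thm}\label{main}
Let $X$ be a projective manifold with semi-ample $K_X$. Let $\omega(t)$ and $\tilde\omega(t)$ solve \eqref{krf}, starting from K\"ahler metrics $\omega_0$ and $\tilde\omega_0$ such that
\begin{equation}\label{class}
[\tilde\omega_0]-e^{-t_0}[\omega_0]\in f^*H^{1,1}(Y)
\end{equation}
for some $t_0\ge0$. Then there is a constant $C$ such that, for all $t\ge2$,
$$\sup_X|\tilde\omega(t)-\omega(t+t_0)|_{\omega(t+t_0)}\le C\exp\left(-\frac t2+C\sqrt{t\log t}\right).$$
\end{thm}

No assumption is made on the singular fibers or on the singularities of $Y$, and the classes need not be rational. Since the norm is taken with respect to the evolving metric, the estimate is unchanged by rescaling. It therefore compares the two flows at all scales simultaneously.

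\begin{cor}\label{cor}
In the setting of Theorem \ref{main}, suppose the flows are of type IIb.
\begin{itemize}
\item[(1)] Their curvature blow-up rates agree, including the leading constant:
$$\lim_{T\to\infty}\frac{\max_{X\times[0,T]}|Rm(\tilde\omega)|_{\tilde\omega}}{\max_{X\times[0,T+t_0]}|Rm(\omega)|_\omega}=1.$$
\item[(2)] Their singularity models agree. Let $x_i\in X$, $t_i\to\infty$ and $Q_i\to\infty$. Then the pointed flows $(X,Q_i\tilde\omega(t_i+\cdot/Q_i),x_i)$ converge smoothly to a complete limit if and only if $(X,Q_i\omega(t_0+t_i+\cdot/Q_i),x_i)$ do, and the two limits are the same.
\end{itemize}
\end{cor}

The proof of Theorem \ref{main} requires an upper bound for the blow-up rate, which is our second result.

\begin{thm}\label{expo}
Let $X$ be a projective manifold with semi-ample $K_X$. For every solution of \eqref{krf} there is a constant $C$ such that, on $X\times[0,\infty)$,
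$$C^{-1}e^{-Ct}\omega_0\le\omega(t)\le Ce^{Ct}\omega_0,\qquad|Rm(\omega(t))|_{\omega(t)}\le Ce^{Ct}.$$
\end{thm}

As recalled above, exponential growth does occur. We do not determine the exact exponent. Projectivity is used only in the proof of Theorem \ref{expo}, through Proposition \ref{base}.

The comparison of two flows in \cite{Z1,WZ} uses one of them as the target in the Schwarz lemma, and so needs it to have bounded curvature. We instead join the two flows by a path and bound the complex Hessian of a solution of the heat equation. The idea of measuring $d^cu$ modulo closed forms against a conjugate heat kernel is due to Jian-Song \cite{JS}, who combined it with Bamler's compactness theory to bound the scalar curvature at finite-time singularities. That theory needs a uniform lower bound for the entropy, which our flows need not have. We replace it by an explicit estimate, Theorem \ref{key}, valid on every compact Ricci flow. It loses a factor $\exp(3\sqrt{|\cW|\log\Lambda})$, where $\cW$ is the pointed entropy and $\Lambda$ bounds the curvature. For our flows we prove $|\cW|=O(\log t)$ and $\log\Lambda=O(t)$, so this loss is subexponential.

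Section \ref{prelim} lists the known estimates we use. Theorem \ref{expo} is proved in Section \ref{pf1}, and Theorem \ref{main} and Corollary \ref{cor} in Section \ref{pf2}. Section \ref{ex} gives examples, and shows that \eqref{class} is also necessary when $X$ is of general type.

\section{Properties of the K\"ahler-Ricci flow}\label{prelim}
Let $H$ be the hyperplane bundle on $Y$, with its Fubini-Study metric. Let $\chi\in-2\pi c_1(X)$ be a multiple of $f^*\omega_{FS}$, and let $\Omega$ be a volume form with $\ddb\log\Omega=\chi$. We work with the unnormalized flow
$$\eta(s)=s\,\omega(t),\qquad s=e^t,$$
and $t$ always stands for $\log s$. Then $\partial_s\eta=-Ric(\eta)$ and
$$\eta=\omega_0+(s-1)\chi+\ddb\varphi,\qquad\partial_s\varphi=\log\frac{\eta^n}{s^m\Omega},\qquad\varphi(1)=0.$$
The metric $g=2\eta(\cdot,J\cdot)$ satisfies $\partial_sg=-2Ric$, and its Laplacian is $\Delta=\tr_\eta\ddb$. We write $\Box=\partial_s-\Delta$, and we may assume that $s$ is large.

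Constants are independent of $s$. They depend on $\omega_0$ only through a positive lower bound and smooth upper bounds, and so are uniform along a segment of initial metrics.

\begin{lem}[Song-Tian \cite{ST2}]\label{ST}
On $X\times[1,\infty)$ we have $|\partial_s\varphi|\le C$ and $\tr_\eta\chi+|R|\le C/s$. In particular, $|\varphi|\le Cs$.
\end{lem}

\begin{lem}[Sherman-Weinkove \cite{SW}]\label{SW}
Suppose a K\"ahler-Ricci flow satisfies $\Lambda^{-1}\hat\omega\le\eta\le\Lambda\hat\omega$ on a fixed ball and time interval, where $\hat\omega$ is a fixed K\"ahler metric. Then, on a smaller ball and away from the initial time, $|Rm(\eta)|_\eta\le C\Lambda^C$, and every derivative of $\eta$ is bounded in terms of $\Lambda$.
\end{lem}

Consider now a compact Ricci flow of real dimension $d$, with a base point in space-time. Let $\tau$ be the backward time from this point, and write the conjugate heat kernel measure as
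$$d\nu_\tau=K\,dV=(4\pi\tau)^{-d/2}e^{-\ff}dV.$$
Then $\frac d{d\tau}\int F\,d\nu_\tau=-\int\Box F\,d\nu_\tau$. Set
$$\cW(\tau)=\int\left(\tau(|\nabla\ff|^2+R)+\ff-d\right)d\nu_\tau,\qquad\cS=Ric+\nabla^2\ff-\frac g{2\tau}.$$

\begin{lem}[{Perelman \cite{P}; Bamler \cite[Proposition 5.13, Theorems 7.1, 12.1]{B}}]\label{heat}
The following hold.
\begin{itemize}
\item[(1)] $\cW(\tau_1)=-2\int_0^{\tau_1}\tau\|\cS\|^2_{L^2(\nu_\tau)}d\tau$.
\item[(2)] $\int(|\nabla\ff|^2+R)\,d\nu_\tau\le d/(2\tau)$.
\item[(3)] If $R\ge-A/\tau$ on the time interval considered, then $K\le C(d,A)\tau^{-d/2}e^{-\cW(\tau)}$.
\item[(4)] If $F\ge0$ and $\Box F\le0$, then $\|F\|_{L^2(\nu_\tau)}\le\|F\|_{L^{4/3}(\nu_{3\tau})}$.
\end{itemize}
\end{lem}
In \cite{B}, item (3) is stated with the Nash entropy, which is at least $\cW(\tau)$.

\begin{lem}\label{kernel}
For our flow and any base point $(x,s)$, we have $d\nu_1\le s^C\Omega$.
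\end{lem}
\begin{proof}
Let $a(s)=\inf_{0<\tau\le s}\mu(g(s),\tau)$, where $\mu$ is Perelman's functional. Since $R\ge-C/s$, the definition of $\mu$ gives $\mu(g(s),\tau)\ge a(s)-C$ for $\tau\le3s$. By Perelman's monotonicity, $a(s')\ge a(s)-C$ for $s'\in[s,2s]$. Hence $\cW(1)\ge a(s-1)\ge-Ct$. Now apply Lemmas \ref{heat}(3) and \ref{ST}.
\end{proof}

We also need two forms of the Ohsawa-Takegoshi theorem (see \cite{D2,D3}).

\begin{lem}\label{OT}
Let $(W,\omega_W)$ be a projective manifold with a K\"ahler form, and let $L$ be a line bundle with a singular metric of curvature $\Theta_L$. The constants below do not depend on $L$ or on its metric.
\begin{itemize}
\item[(1)] There is $C$ such that, if $\Theta_L\ge C\omega_W$, every vector $h(x)\in L_x$ of finite norm extends to a section with $\int_W|h|^2\le C|h(x)|^2$.
\item[(2)] Let $L_0$ be a line bundle with a smooth metric. Let $w_1,\dots,w_r$ be sections of $L_0$, of norm at most one, that cut out a submanifold $V$ transversally. If $\Theta_L\ge r\Theta_{L_0}+\delta\omega_W$ with $\delta>0$, then every section $h$ of $(K_W+L)|_V$ for which the right side below is finite extends to $W$ with
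$$\int_W|h|^2\le C(L_0,\delta)\int_V\frac{|h|^2}{|dw_1\wedge\dots\wedge dw_r|^2}.$$
\end{itemize}
\end{lem}

\section{Proof of Theorem \ref{expo}}\label{pf1}
Away from the singular fibers, the metric is usually bounded by comparing $\varphi$ with its fiberwise average \cite{ST1}. We need a substitute for this average that works on all of $X$.

\begin{prop}\label{base}
For each large $s$ there is a smooth function $U$ on $X$ such that
$$\ddb U\ge-Cs\chi,\qquad|U-\varphi(s)|\le Ct.$$
\end{prop}

By Lemma \ref{ST}, the function $F=U-\varphi$ then satisfies, on $X\times[s-1,s]$,
\begin{equation}\label{F}
|F|\le Ct,\qquad|\partial_sF|\le C,\qquad\Delta F\ge\tr_\eta\omega_0-C.
\end{equation}

\begin{proof}[Proof of Theorem \ref{expo}, assuming Proposition \ref{base}]
The parabolic Schwarz lemma \cite{ST1} gives $\Box\log\tr_\eta\omega_0\le C_0\tr_\eta\omega_0$. For $s'\in[s-1,s]$, put
$$Q=(s'-s+1)\log\tr_\eta\omega_0+(C_0+2)F.$$
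Then $\Box Q\le C-\tr_\eta\omega_0$. The maximum principle gives $Q\le Ct$, so $\tr_{\eta(s)}\omega_0\le s^C$. Since $\eta^n\le Cs^m\Omega$, we get $s^{-C}\omega_0\le\eta(s)\le s^C\omega_0$. Lemma \ref{SW}, applied on $[s-1,s]$, now gives
\begin{equation}\label{rm}
|Rm(\eta(s))|_{\eta(s)}\le s^C.
\end{equation}
These are the required estimates, since $\eta=s\omega$ and $s=e^t$.
\end{proof}

If $m=0$, then $\eta(s)$ converges smoothly \cite{C}, and Proposition \ref{base} holds with $U$ constant. So let $m\ge1$ and write $\varphi=\varphi(s)$. We will take $U$ to be a maximum of functions $\varepsilon^{-1}\log|G|^2$, where the $G$ are sections of multiples of $H$ on $Y$. All constants are uniform in the points and sections chosen along the way.

Below, $\pi:W\to Y$ is either $f:X\to Y$ or a fixed projective resolution $Y'\to Y$. Balls, distances and volumes refer to fixed smooth metrics of diameter less than one, and $d(\cdot,\emptyset)=1$. We write
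$$\psi_1\prec\psi_2$$
if for every $a$ there is $C_a$ such that $\psi_1\le\psi_2+C_at$ outside a set of volume at most $s^{-a}$. This relation is transitive. By Chebyshev's inequality it holds whenever $\int e^{\psi_1-\psi_2}\le s^C$. Also $-\log d(\cdot,\Sigma)\prec0$ for each fixed proper subvariety $\Sigma$.

Functions on $Y$ or $Y'$ are also regarded as functions defined almost everywhere on $X$. This respects $\prec$, because by \L ojasiewicz's inequality a subset of $Y'$ of volume $\delta$ corresponds to a subset of $X$ of volume at most $C\delta^{1/C}$.

We call a quasi-plurisubharmonic function $\psi$ on $W$ \emph{tame} if $|\psi|\le Cs$ and
\begin{equation}\label{tame}
\ddb\psi\ge-C(s\,\pi^*\omega_{FS}+\omega_W).
\end{equation}
For example, $\varphi$ is tame. If $\psi$ satisfies \eqref{tame} and $\psi\prec\varphi$, then $\sup\psi\le Cs$, since $\int(\sup\psi-\psi)\le Cs$. In that case $\psi_+:=\max(\psi,\inf\varphi)$ is tame and $\psi_+\prec\varphi$.

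\begin{lem}\label{dom}
Let $v=\varepsilon^{-1}\log|G|^2$, where $\varepsilon>0$ is fixed, $G\in H^0(Y,NH)$ and $N\le Cs$. If $v\prec\varphi$, then $v\circ f\le\varphi+Ct$ everywhere on $X$.
\end{lem}
\begin{proof}
Replace $v\circ f$ by its regularized maximum $\bar v$ with $\inf\varphi$. Then $\bar v$ is smooth and tame, $\bar v\prec\varphi$, and $\ddb\bar v\ge-Cs\chi$. By Lemma \ref{ST}, $\Box(\bar v-\varphi)\le C$ on $[s-1,s]$. Integrating against the conjugate heat kernel based at $(x,s)$ and using Lemma \ref{kernel}, we get
$$(\bar v-\varphi)(x,s)\le C+C_at+Cs\cdot s^{C-a}.$$
Now take $a$ large.
\end{proof}

The next lemma is a form of the Kiselman-Demailly attenuation of singularities \cite{D1}. For fixed $\sigma>0$, set
$$\psi^{[\sigma]}(p)=\inf_{0<r\le1/s}\Big(\sup_{B(p,r)}\psi-\sigma\log r\Big).$$

\begin{lem}\label{reg}
If $\psi$ is tame, then $\psi^{[\sigma]}\prec\psi$, and there is a tame function $\hat\psi$ with $|\hat\psi-\psi^{[\sigma]}|\le C$.
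\end{lem}
\begin{proof}
Cover $W$ by finitely many coordinate balls. On the $j$-th ball let $q_j$ be a potential of $C(s\,\pi^*\omega_{FS}+\omega_W)$ with $C^1$ norm $O(s)$, so that $u_j=\psi+q_j$ is plurisubharmonic.

Let $u_{j,\rho}(p)\ge u_j(p)$ be the average of $u_j$ on the Euclidean ball of radius $\rho$ about $p$. Since $|u_j|\le Cs$, on smaller coordinate balls we have
$$\sup_{B(p,\rho^2)}u_j\le u_{j,\rho}(p)+Cs\rho,\qquad\int(u_{j,\rho}-u_j)\le Cs\rho.$$
Taking $\rho=s^{-a-2}$ and $r=\rho^2$ proves the first assertion.

By Kiselman's minimum principle, the function
$$p\mapsto\inf_{0<r\le1/s}\Big(\sup_{|z|\le r}u_j(p+z)-\sigma\log r\Big)$$
is plurisubharmonic. Write it as $\psi_j+q_j$. Euclidean and metric balls are comparable, and $q_j$ has bounded oscillation on balls of radius $1/s$. Hence $|\psi_j-\psi^{[\sigma]}|\le C_1$. Choose fixed smooth functions $\theta_j\le0$ that vanish on smaller balls covering $W$ and equal $-3C_1$ near the boundary of the domain of $\psi_j$. Then $\hat\psi=\max_j(\psi_j+\theta_j)$ has the required properties.
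\end{proof}

Apply Lemma \ref{reg} to $\varphi$ with $\sigma=1$, obtaining $\hat\varphi$. By Lemma \ref{OT}(1) there are a fixed ample line bundle $A$ on $X$, with a fixed smooth metric, and an integer $N\le Cs$ with the following property. For each $x_0\in X$ there is $h\in H^0(X,A+Nf^*H)$ with $|h(x_0)|^2=e^{\hat\varphi(x_0)}$ and $\int|h|^2e^{-\hat\varphi}\le C$. Thus
\begin{equation}\label{peak}
\log|h(x_0)|^2=\hat\varphi(x_0),\qquad\log|h|^2\prec\varphi.
\end{equation}
Our task is to turn $h$ into a section of a multiple of $H$ that is still large at $f(x_0)$.

We view $h$ as a section of $\cF(N)$, where $\cF=f_*A$. Since $\cF$ is torsion free, we can fix an integer $k$, a surjection $\mathcal O_Y(-k)^{\oplus}\to\cF$ and an injection $\iota:\cF\to\mathcal O_Y(k)^{\oplus}$, where the direct sums are finite. Let $|h|_y$ be the quotient norm, induced by the surjection, of the class of $h$ in $\cF(N)\otimes\mathbb C(y)$. Then
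\begin{equation}\label{norm}
\sup_{f^{-1}(y)}|h|+|\iota h|(y)\le C|h|_y.
\end{equation}

\begin{lem}\label{jet}
Either let $S=W=X$ and $h_W=h$, or let $S$ be a smooth prime divisor in $W=Y'$ and $h_W=\pi^*\iota h$. There are an integer $\ell\ge1$ and a proper subvariety $\Sigma\subset S$, independent of $s$ and $h$, such that
$$\sup_{B(p,r)}|h_W|\ge C^{-1}r^\ell\,d(p,\Sigma)^C\,|h|_{\pi(p)}\qquad(p\in S,\ 0<r\le1/s).$$
Here $B(p,r)$ is a ball in $W$.
\end{lem}
\begin{proof}
Let $p$ be a general point of $S$ and $y=\pi(p)$. We claim that for some $\ell$, every germ $h\in\cF_y$ for which the $\ell$-jet of $h_W$ at $p$ vanishes lies in $\mathfrak m_y\cF_y$.

If $W=X$, this holds because $\cF\otimes\mathbb C(y)$ is the finite-dimensional space of sections of $A$ on the connected manifold $f^{-1}(y)$. If $W=Y'$, Izumi's theorem \cite{I} on the normal variety $Y$ gives $\operatorname{ord}_p\pi^*u\le C\operatorname{ord}_{\mathfrak m_y}u$ for $u\in\mathcal O_{Y,y}$. So the components of $\iota h$ lie in a high power of $\mathfrak m_y$, and the Artin-Rees lemma gives the claim.

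Now trivialize $H$ on an affine chart $Y\cap\mathbb C^M$ meeting $\pi(S)$. There $h=\sum c_ie_i$, where the $e_i$ are the chosen generators of $\cF$ and the $c_i$ are polynomials. The $\ell$-jet of $h_W$ at $p$ equals $T_\ell(p)\,j^\ell c$, where $j^\ell c$ is the $\ell$-jet of $c=(c_i)$ at $y$, and $T_\ell$ is a fixed algebraic map of vector bundles on an open subset of $S$.

For each $\ell$, the points where the claim holds form a constructible set. Since $\mathbb C$ is uncountable, one of these sets contains a nonempty affine open set $S\setminus\Sigma$. Shrinking this open set, we may assume that $T_\ell$ has constant rank on it. There is then an algebraic bundle map $T'$ with $T_\ell T'T_\ell=T_\ell$. By the claim, $j^\ell c$ and $T'T_\ell\,j^\ell c$ define the same element of $\cF\otimes\mathbb C(y)$. Moreover $|T'(p)|\le Cd(p,\Sigma)^{-C}$ by \L ojasiewicz's inequality.

To finish, bound $T_\ell\,j^\ell c$ by Cauchy's estimate on a ball of radius $C^{-1}r\,d(p,\Sigma)^C$. On this ball the norm of the trivializing section of $NH$ varies by a bounded factor, because $Nr\le C$.
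\end{proof}

The following lemma performs the descent to $Y$. The choice of the divisor $S$ in its proof comes from the proof of the base point free theorem (see \cite[Chapter 3]{KM}).

\begin{lem}\label{descent}
For each irreducible subvariety $Z\subset Y$ there are a proper subvariety $Z'\subset Z$ and $\varepsilon>0$ with the following property. Let $h$ be as in \eqref{peak}, and let $y\in Z$ satisfy $|h|_y\ne0$ and $d(y,Z')\ge s^{-b}$, where $b$ is fixed. Then there is $G\in H^0(Y,N_1H)$, $N_1\le Cs$, such that $v=\varepsilon^{-1}\log|G|^2$ satisfies
$$v\prec\varphi,\qquad v(y)\ge\log|h|_y^2-Ct.$$
The constants may depend on $b$.
\end{lem}
\begin{proof}
By \eqref{norm}, Lemma \ref{jet} with $W=X$, and Lemma \ref{reg} applied to $(\log|h|^2)_+$, we have $\log|\iota h|^2\prec\varphi$.

Suppose first that $Z=Y$. Outside a proper subvariety $Z'$, the sheaf $\cF$ is locally free and $\iota$ is injective on its fibers. Cramer's rule then gives $|\iota h|(y)\ge C^{-1}d(y,Z')^C|h|_y$. So we can take $\varepsilon=1$ and let $G$ be a component of $\iota h$. From now on let $Z\ne Y$.

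\emph{Step 1: choice of a divisor.} We find a resolution $\pi:Y'\to Y$, a prime divisor $S$ with $\pi(S)=Z$, and a $\mathbb Q$-divisor $D=\sum b_iD_i$, where $S+\sum D_i$ is a simple normal crossing divisor, such that
\begin{itemize}
\item[(i)] $b_i<0$ only if $D_i$ is $\pi$-exceptional;
\item[(ii)] $b_i\ge1$ only if $\pi(D_i)\not\supset Z$;
\item[(iii)] $-(K_{Y'}+S+D)$ is $\pi$-ample.
\end{itemize}
Since $K_X$ is $\mathbb Q$-linearly pulled back from $Y$, there is an effective $\mathbb Q$-divisor $\Delta_Y$ such that $(Y,\Delta_Y)$ is klt \cite[Theorem 0.2]{A}. Take a log resolution of this pair and of the ideal $I_Z$ by successive blow-ups. For a simple normal crossing family of divisors $E_i$, write
$$K_{Y'}+\sum d_iE_i=\pi^*(K_Y+\Delta_Y),\qquad I_Z\mathcal O_{Y'}=\mathcal O\Big(-\sum a_iE_i\Big).$$
Choose small rational numbers $\delta_i>0$ such that $-\sum\delta_iE_i$ is $\pi$-ample and $d_i+\delta_i<1$.

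Let $c>0$ be the largest number such that $d_i+\delta_i+ca_i\le1$ whenever $\pi(E_i)\supset Z$. For a general choice of the $\delta_i$, equality holds for exactly one such divisor, which we call $S$. It has $a_i>0$, so $\pi(S)=Z$. Define $D$ by $S+D=\sum(d_i+\delta_i+ca_i)E_i$. Then (i) and (ii) are clear, and (iii) holds because $-\sum a_iE_i$ is $\pi$-nef.

\emph{Step 2: choice of a weight.} Take $\ell$ and $\Sigma$ from Lemma \ref{jet} for $S\subset Y'$. Apply Lemma \ref{reg} with $\sigma=2\ell$ to $(\pi^*\log|\iota h|^2)_+$. We obtain a tame function $\psi\prec\varphi$ on $Y'$ with
\begin{equation}\label{onS}
\psi(p)\ge\log|h|^2_{\pi(p)}+C_2\log d(p,\Sigma)-C\qquad(p\in S).
\end{equation}
Let $\zeta_i$ be the defining section of $D_i$. Consider
$$L=N_1\pi^*H+\lceil-D\rceil-K_{Y'}=S+\{D\}+\big(N_1\pi^*H-(K_{Y'}+S+D)\big).$$
Give $L$ the product of fixed smooth metrics, the Fubini-Study metric on $N_1\pi^*H$, and the weight $e^{-\varepsilon\psi}\prod|\zeta_i|^{-2\{b_i\}}$. Put $r=\dim Z$. By (iii) and \eqref{tame}, we can choose the smooth metrics, a fixed small $\varepsilon>0$, and $N_1\le Cs$ so that
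\begin{equation}\label{curv}
\Theta_L\ge\Theta_{S}+r\,\pi^*\Theta_H+\delta\,\omega_{Y'}
\end{equation}
with $\delta>0$ fixed. By (ii), after decreasing $\varepsilon$ we may also assume that
$$\rho=|I_\Sigma|^{-C_2\varepsilon}\prod|\zeta_i|^{-2b_i}$$
is locally integrable on $S$ over a Zariski open subset of $Z$. Here $|I_\Sigma|\le Cd(\cdot,\Sigma)$ is the norm of a set of generators of the ideal of $\Sigma$.

\emph{Step 3: a fiber integral.} Fix a finite linear projection $Z\to\mathbb{CP}^r$, and let $z:S\to\mathbb{CP}^r$ be its composition with $\pi$. We claim that, outside a hypersurface $\Gamma$, the density of $z_*(\rho\,dV_S)$ is at most $Cd(\cdot,\Gamma)^{-C}$. For $r=0$ this only says that $\rho$ is integrable.

Pass to a log resolution of $S$. In finitely many algebraic coordinate charts $(u_i)$, the measure is at most $C\prod|u_i|^{-2\alpha_i}dV$. The product is over the coordinates defining a normal crossing divisor, and $\alpha_i<1$ for the components dominating $\mathbb{CP}^r$. Choose $\Gamma$ so that, outside $\Gamma$, the map $z$ is a submersion on $S$, on its resolution, and on every stratum of this divisor.

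For a set $I$ of $r$ coordinates, let $J_I$ be the product of $\det(\partial z/\partial u_I)$ with those $u_i$, $i\in I$, that define components of the divisor. The $J_I$ have no common zero outside $z^{-1}(\Gamma)$. By \L ojasiewicz's inequality, at each point some $|J_I|$ is at least $C^{-1}d(z,\Gamma)^C$. The same lower bound holds for the $|u_i|$ defining non-dominating components. On the part of a fiber where $J_I$ is large, integrate in the coordinates outside $I$. The projection to these coordinates has boundedly many sheets, and the remaining factors $|u_i|^{-2\alpha_i}$ are integrable. This proves the claim.

Let $Z'$ consist of the preimage of $\Gamma$ in $Z$ and the sets $Z\cap\pi(D_i)$ with $b_i\ge1$.

\emph{Step 4: extension.} The fiber $V$ of $z$ through $S_y=S\cap\pi^{-1}(y)$ is cut out transversally in $S$ by $r$ orthonormal linear forms, and $S_y$ is open and closed in $V$. Put $\zeta=\prod\zeta_i^{\lceil-b_i\rceil}$. This meromorphic section is holomorphic near $S_y$ and is not identically zero on $S_y$.

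Choose $e\in(N_1H)_y$ with $|e|=|h|_y^\varepsilon$. Define a section of $K_{Y'}+L$ on $V$ to be $\zeta\,\pi^*e$ on $S_y$ and zero elsewhere. By \eqref{curv}, Lemma \ref{OT}(2) extends it first to $S$ and then to $Y'$. By (i) and the normality of $Y$, the extension has the form $\zeta\,\pi^*G$, where $G\in H^0(Y,N_1H)$ and $G(y)=e$. By \eqref{onS} and Step 3,
$$\int_{Y'}|G|^2e^{-\varepsilon\psi}\prod|\zeta_i|^{-2b_i}\le Cd(y,Z')^{-C}\le s^C.$$
Hence $v=\varepsilon^{-1}\log|G|^2\prec\psi\prec\varphi$, and $v(y)=\log|h|_y^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{base}]
Call $x\in X$ \emph{good} if there is a function $v=\varepsilon^{-1}\log|G|^2$ as in Lemma \ref{dom} such that
$$v\circ f\le\varphi\ \text{ on }X,\qquad\varphi(x)<v(f(x))+Ct.$$

Let $Z$ and $Z'$ be as in Lemma \ref{descent}, and let $y\in Z$ satisfy $d(y,Z')\ge s^{-b}$. We first show that all points within distance $s^{-b'}$ of $f^{-1}(y)$ are good, for some $b'$ depending on $Z$ and $b$.

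Choose $x_0$ maximizing $\hat\varphi$ on $f^{-1}(y)$, and take $h$ as in \eqref{peak}. Combine \eqref{norm} with Lemmas \ref{descent} and \ref{dom}, and rescale $G$. This gives $v$ with
$$v\circ f\le\varphi,\qquad v(y)\ge\hat\varphi(x_0)-Ct.$$
For any $x_1\in f^{-1}(y)$ we then have $\varphi^{[1]}(x_1)\le v(y)+Ct$. So for some $r\le1/s$,
$$\sup_{B(x_1,r)}\varphi-\log r\le v(y)+Ct.$$
Since $\varphi(x_1)\ge v(y)$, this forces $r\ge s^{-C}$. On $B(x_1,r)$ we have $v\circ f\le\varphi\le v(y)+Ct$, and hence $|f^*G|\le s^C|G(y)|$. By Cauchy's estimate, $|f^*G|\ge C^{-1}|G(y)|$ on $B(x_1,s^{-b'})$ for a suitable $b'$. Every point of this ball is therefore good.

Next we show, by Noetherian induction, that for every closed algebraic set $Z\subset Y$ there is $a$ such that all points within distance $s^{-a}$ of $f^{-1}(Z)$ are good. We may assume that $Z$ is irreducible and that the assertion holds for $Z'$ with exponent $a'$. Let $x_1\in f^{-1}(Z)$. If $d(x_1,f^{-1}(Z'))\le s^{-a'}/2$, then $B(x_1,s^{-a'}/2)$ consists of good points. Otherwise \L ojasiewicz's inequality gives $d(f(x_1),Z')\ge s^{-b}$ with $b$ depending on $a'$, and the first part of the proof applies.

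Taking $Z=Y$, we see that every point of $X$ is good. By compactness, finitely many functions $v$ suffice. Let $U$ be the regularized maximum of their pullbacks and the constant $\inf\varphi$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf2}
The main step is the following estimate. It uses neither the K\"ahler condition nor any non-collapsing assumption. By the Hodge heat equation for a $1$-form we mean $\partial_s\beta=\Delta\beta-Ric(\beta)$, where $\Delta$ is the rough Laplacian. If $\Box q=0$, then $dq$ solves this equation.

\begin{thm}\label{key}
Let $g(s)$, $s\in[-1,0]$, be a compact Ricci flow of real dimension $d$ with $|Rm|\le\Lambda$, where $\Lambda\ge3$. Let $\beta$ be a $1$-form solving the Hodge heat equation. Then for every point $x$,
$$|d\beta|(x,0)\le C(d)\exp\left(3\sqrt{|\cW(1)|\log\Lambda}\right)\|\beta\|_{L^2(\nu_1)},$$
where $\nu$ and $\cW$ are based at $(x,0)$.
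\end{thm}

The idea is that the part of $\beta$ orthogonal to the exact forms decays faster than $\beta$ itself. The Hodge heat flow does not preserve this orthogonality, but its adjoint does, so we work with the adjoint.

\begin{proof}
Put $\tau=-s$ and $\tau_0=1/\Lambda$. Norms at time $-\tau$ are taken with respect to $\nu_\tau$. With the metric time derivative $\nabla_s\beta=\partial_s\beta+Ric(\beta)$, the Hodge heat equation reads $\nabla_s\beta=\Delta\beta$. Thus
\begin{equation}\label{boch}
\Box|\beta|^2=-2|\nabla\beta|^2,\qquad\Box|\beta|\le0.
\end{equation}
At time $-\tau_0$, decompose $\beta=dq+\gamma_0$ with $\operatorname{div}(e^{-\ff}\gamma_0)=0$.

\emph{Step 1: the adjoint flow.} Define $\gamma(\tau)$ for $\tau\in[\tau_0,1]$ by the linear parabolic system
$$\nabla_\tau(K\gamma)=\Delta(K\gamma)-RK\gamma,\qquad\gamma(\tau_0)=\gamma_0.$$
For every solution $\beta'$ of the Hodge heat equation, $\int\langle\beta',\gamma\rangle\,d\nu_\tau$ is independent of $\tau$. Taking $\beta'$ exact shows that $\operatorname{div}(e^{-\ff}\gamma)=0$ for all $\tau$.

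Now let $\tau\ge3\tau_0$, and let $\beta'$ have arbitrary initial value at time $-\tau$. By \eqref{boch} and Lemma \ref{heat}(4),
$$\int\langle\beta',\gamma\rangle\,d\nu_\tau=\int\langle\beta',\gamma\rangle\,d\nu_{\tau/3}\le\|\beta'\|_{L^{4/3}(\nu_\tau)}\|\gamma(\tau/3)\|_2.$$
By duality,
\begin{equation}\label{hyper}
\|\gamma(\tau)\|_4\le\|\gamma(\tau/3)\|_2.
\end{equation}
Also $(\partial_\tau-\Delta+R)(K|\gamma|^2)=-2K|\nabla\gamma|^2$, so
\begin{equation}\label{energy}
\frac d{d\tau}\|\gamma\|_2^2=-2\|\nabla\gamma\|_2^2.
\end{equation}

\emph{Step 2: decay of $\gamma$.} Since $\nabla_i\gamma_i=\gamma_i\nabla_i\ff$, integration by parts gives the Bochner-Yano identity
$$\int\nabla_i\gamma_j\nabla_j\gamma_i\,d\nu_\tau=-\int(Ric+\nabla^2\ff)(\gamma,\gamma)\,d\nu_\tau.$$
The left side is at least $-\|\nabla\gamma\|_2^2$. Hence
$$\|\nabla\gamma\|_2^2\ge\frac1{2\tau}\|\gamma\|_2^2-\|\cS\|_2\|\gamma\|_4^2.$$
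Let $E(\tau)=\tau\|\gamma(\tau)\|_2^2$. By \eqref{energy}, $E\le3E(\tau_0)$ on $[\tau_0,3\tau_0]$. For $\tau\ge3\tau_0$, \eqref{hyper} and \eqref{energy} give
$$E'(\tau)\le6\|\cS\|_2\,E(\tau/3).$$
Gronwall's inequality, applied to the running maximum of $E$, yields
$$E(1)\le3E(\tau_0)\exp\Big(6\int_{\tau_0}^1\|\cS\|_2\,d\tau\Big).$$
By Lemma \ref{heat}(1) and the Cauchy-Schwarz inequality, the integral is at most $P:=\sqrt{|\cW(1)|\log\Lambda}$. Therefore
$$\|\gamma_0\|_2^2=\int\langle\beta,\gamma\rangle\,d\nu_{\tau_0}=\int\langle\beta,\gamma\rangle\,d\nu_1\le\|\beta\|_{L^2(\nu_1)}\sqrt{3\tau_0}\,e^{3P}\|\gamma_0\|_2,$$
that is,
\begin{equation}\label{small}
\|\gamma_0\|_2\le\sqrt{3\tau_0}\,e^{3P}\|\beta\|_{L^2(\nu_1)}.
\end{equation}

\emph{Step 3: the pointwise bound.} Evolve $q$ by the heat equation on $[-\tau_0,0]$, and put $\beta'=\beta-dq$. Then $\beta'$ solves the Hodge heat equation with initial value $\gamma_0$, and $d\beta'=d\beta$. By Shi's estimates \cite{Sh}, $|\nabla Rm|\le C\Lambda^{3/2}$ on this interval. Hence
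$$\Box|\nabla\beta'|^2\le C\Lambda|\nabla\beta'|^2+C\Lambda^2|\beta'|^2.$$
By \eqref{boch}, for a large dimensional constant $C_1$ the function $Q=(s+\tau_0)|\nabla\beta'|^2+C_1|\beta'|^2$ satisfies $\Box Q\le C\Lambda Q$. Integrating against $\nu$ gives
$$\tau_0|\nabla\beta'|^2(x,0)\le C\|\gamma_0\|_2^2.$$
Together with \eqref{small}, this proves Theorem \ref{key}.
\end{proof}

We return to the flow $\eta$. The bound $\cW(1)\ge-Ct$ from Section \ref{prelim} is too weak to use in Theorem \ref{key}. We improve it by means of \eqref{F} and an auxiliary Monge-Amp\`ere equation, a method due to Guo-Phong-Song-Sturm \cite{GPSS}.

\begin{lem}\label{entropy}
For every base point $(x,s)$, we have $\cW(1)\ge-n\log t-C$.
\end{lem}
\begin{proof}
We work at time $s-1$. By Yau's theorem, there is a smooth $\omega_0$-plurisubharmonic function $\psi$ with $\sup\psi=0$ and
$$(\omega_0+\ddb\psi)^n=\Big(\int_X\omega_0^n\Big)\,d\nu_1=:\rho\,\omega_0^n.$$
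By Lemma \ref{kernel}, $\rho\le s^C$.

We first check that $\psi\ge-Ct$. We have $\int e^{-\alpha\psi}\omega_0^n\le C$ for a fixed $\alpha>0$. So for large $C_1$, the function $\rho'=3^n\rho\,\mathbf 1_{\{\psi<-C_1t\}}$ has small $L^2$ norm. By Ko\l odziej's theorem \cite{K}, there is a solution of $(\omega_0+\ddb\xi)^n=(\rho'+c)\,\omega_0^n$ with $c>0$ and $-C\le\xi\le0$. On the open set $\{\psi<\xi/2-C_1t\}$, the Monge-Amp\`ere measure of $\xi/2$ is at least $(3/2)^n$ times that of $\psi$. By the comparison principle, this set is empty.

Let $\Phi=F+\psi-\inf(F+\psi)$. By \eqref{F} and the arithmetic-geometric mean inequality,
$$0\le\Phi\le Ct,\qquad\Delta\Phi\ge C^{-1}e^{-\ff/n}-C.$$
Lemmas \ref{ST} and \ref{heat}(2) give $\|\nabla\ff\|_2\le C$, the norm being taken in $L^2(\nu_1)$. Thus
$$\|\nabla\Phi\|_2^2=\int\Phi\,(\langle\nabla\Phi,\nabla\ff\rangle-\Delta\Phi)\,d\nu_1\le Ct\,(1+\|\nabla\Phi\|_2),$$
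and so $\|\nabla\Phi\|_2\le Ct$. Consequently,
$$\int e^{-\ff/n}d\nu_1\le C+C\int\langle\nabla\Phi,\nabla\ff\rangle\,d\nu_1\le Ct.$$
Jensen's inequality gives $\int\ff\,d\nu_1\ge-n\log t-C$. Since $R\ge-C$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $[\omega(t_0)]=e^{-t_0}[\omega_0]+(1-e^{-t_0})[\chi]$, we may assume that $t_0=0$. Write
$$\tilde\omega_0=\omega_0+f^*\theta+\ddb u_0,$$
where $\theta$ has smooth local potentials on $Y$. For $\lambda\in[0,1]$, let $\eta=\eta^\lambda(s)$ be the flow starting from $(1-\lambda)\omega_0+\lambda\tilde\omega_0$. The estimates proved so far are uniform in $\lambda$. Differentiating the Monge-Amp\`ere flow, we find that $u=u_0+\partial_\lambda\varphi$ satisfies
$$\partial_\lambda\eta=f^*\theta+\ddb u,\qquad\Box u=\tr_\eta f^*\theta.$$

Cover $Y$ by finitely many open sets $O''\Subset O'\Subset O$, where $\theta=\ddb q$ on $O$ for a smooth function $q$ on $Y$. Fix $x\in f^{-1}(O'')$ and set $w=u+q\circ f$. Then $|\Box w|\le C/s$ on $X$. On $f^{-1}(O)$ we have $\Box w=0$ and $\partial_\lambda\eta=\ddb w$.

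If $\Box p=0$ from time $s'$ on, then $(s-s')|\nabla p|^2+p^2$ is a subsolution. So $|\nabla p|(s)\le(s-s')^{-1/2}\sup|p(s')|$. Duhamel's formula now gives
\begin{equation}\label{grad}
|\nabla w|(s)\le\frac C{\sqrt s}+C\int_1^s\frac{ds'}{s'\sqrt{s-s'}}\le\frac{Ct}{\sqrt s}.
\end{equation}

On $[s-1,s]$, write $w=w_1+w_2$, where $\Box w_1=0$ and $w_2(s-1)=0$. The complex structure $J$ is parallel and commutes with $Ric$, so $\beta=Jdw_1$ solves the Hodge heat equation. Theorem \ref{key}, together with \eqref{rm}, Lemma \ref{entropy} and \eqref{grad}, gives
\begin{equation}\label{w1}
|\ddb w_1|_\eta(x,s)\le Cs^{-1/2}\exp\big(C\sqrt{t\log t}\big).
\end{equation}

To bound $w_2$, choose a smooth function $\kappa$ on $Y$ that equals $0$ on $O'$ and $1$ outside $O$. By Lemma \ref{ST}, $|\nabla(\kappa\circ f)|^2+|\Delta(\kappa\circ f)|\le C/s$. So for large $C_1$, the function
$$\Psi=\exp\big(\sqrt s\,(\kappa\circ f-1)+C_1(s'-s+1)\big),\qquad s'\in[s-1,s],$$
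satisfies $\Box\Psi\ge\Psi\ge|\Box w_2|$. Thus $|w_2|\le Ce^{-\sqrt s}$ on $f^{-1}(O')\times[s-1,s]$, and $\Box w_2=0$ there. By Lemma \ref{ST}, this set contains a parabolic neighborhood of $(x,s)$ of unit size. The local derivative estimates for the heat equation, applied at the scale $s^{-C}$ given by \eqref{rm}, yield
$$|\ddb w_2|_\eta(x,s)\le s^Ce^{-\sqrt s}.$$

Hence $|\partial_\lambda\eta|_\eta$ obeys the bound \eqref{w1} on all of $X$. Integrating over $\lambda\in[0,1]$ proves Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Again let $t_0=0$. Suppose that $r\le1$, that $t$ is large, and that $|Rm(\omega)|\le r^{-2}$ on $B_{\omega(t)}(x,r)\times[t-r^2,t]$. Rescale by $r^{-2}$ and pull back by the exponential map at $x$. By Shi's estimates and \cite[Proposition 1.2]{TY}, a ball of definite radius carries holomorphic coordinates in which the rescaled $\omega$ is uniformly equivalent to the Euclidean metric for a definite time. By Theorem \ref{main}, the same is true of $\tilde\omega$. Lemma \ref{SW} bounds all derivatives of both flows in these coordinates. Interpolating with Theorem \ref{main} gives
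\begin{equation}\label{Ck}
r^k|\nabla^k(\tilde\omega-\omega)|_\omega(x,t)\le C_ke^{-t/3},\qquad k\ge0.
\end{equation}
This estimate, together with the one obtained by exchanging the two flows, proves (2).

For (1), put $\Lambda(T)=\max_{X\times[0,T]}|Rm(\omega)|$, which tends to infinity. Applying \eqref{Ck} with $r=\Lambda(T)^{-1/2}$ gives
$$|Rm(\tilde\omega(t))|\le(1+Ce^{-t/3})\Lambda(T)$$
for all large $t\le T$. Any fixed initial time interval contributes only a constant. So the upper limit of the ratio in (1) is at most one, and exchanging the flows completes the proof.
\end{proof}

\section{Examples}\label{ex}
As in \cite{Z1}, we can now learn about arbitrary solutions from special ones. We first look at the hypothesis \eqref{class}.

\begin{exmp}\label{ex1}
\emph{(Manifolds of general type)} Let $m=n$. Then $\sup_X|\tilde\omega(t)-\omega(t)|_{\omega(t)}\to0$ if and only if
$$\int_\Gamma\tilde\omega_0=\int_\Gamma\omega_0\quad\text{for every curve $\Gamma\subset X$ with }K_X\cdot\Gamma=0.$$
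The condition is necessary, since $\int_\Gamma\omega(t)=e^{-t}\int_\Gamma\omega_0$ for such a curve, and likewise for $\tilde\omega$. Conversely, $f$ is birational and $Y$ has rational singularities. So a class that vanishes on all these curves lies in $f^*H^{1,1}(Y)$ \cite[Lemma 3.3]{HP}, and Theorem \ref{main} applies.
\end{exmp}

\begin{exmp}
\emph{(Complete independence of the initial metric)} In Example \ref{ex1}, suppose that $K_X$ is not ample and that the curves with $K_X\cdot\Gamma=0$ are all numerically proportional. Then any two K\"ahler metrics, taken in a suitable order, satisfy \eqref{class} for some $t_0\ge0$. So $X$ has only one infinite-time singularity: all solutions are asymptotic to time translates of a single one.
\end{exmp}

\begin{exmp}
\emph{(Symmetries and products)} If an automorphism $\phi$ of $X$ preserves $[\omega_0]$, we can apply Theorem \ref{main} to $\tilde\omega=\phi^*\omega$. The bi-Lipschitz constant of $\phi$ on $(X,\omega(t))$ then tends to one exponentially fast.

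Next let $X=X_1\times X_2$ with $b_1(X_1)=0$. Every K\"ahler class on $X$ contains a product metric. Hence every solution is asymptotic to a product of solutions on the two factors, and it has the curvature blow-up rate and the singularity models of that product.
\end{exmp}

\end{document}
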